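\documentclass[10pt]{article}

\usepackage{tikz, float}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Problem}{Problem}

\begin{document}
\baselineskip = 15pt

\title{A short proof of Ollinger's conjecture:\\ undecidability of tiling the plane with a wall of sliding bricks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that it is undecidable whether $8$ polyominoes tile the plane by translations. The proof needs only $4$ simply connected polyominoes, two of which do not depend on the input. The other two are long bricks, and Wang tiles are encoded by the horizontal displacements of the bricks in a wall.
\end{abstract}

\noindent{\textbf{Keywords}}: tiling, Wang tiles, polyomino, undecidability\\
MSC2020: 52C20, 68Q17

\section{Introduction}

Undecidability entered the theory of tilings through a question of Wang \cite{wang61}. A \textit{Wang tile} is a unit square with four colored edges. A finite set of Wang tiles \textit{tiles the plane} if one can put a translated copy of one of its members on each square of the grid so that neighbors agree in color along their common edge. \textit{Wang's domino problem} asks whether a given finite set tiles the plane. The following theorem of Berger is the only earlier result on tilings that our proof uses.

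\begin{Theorem}[\cite{b66}]\label{thm_berger}
No algorithm decides whether a given finite set of Wang tiles tiles the plane.
\end{Theorem}

A \textit{polyomino} is an edge-connected union of finitely many cells of the square grid. Golomb \cite{g70} replaced colors by bumps and dents, and so transferred Berger's theorem to polyominoes. His reduction spends one polyomino on each Wang tile. Ollinger \cite{o09} asked what happens when the number of polyominoes is not allowed to grow.

\begin{Problem}[$k$-Polyomino Tiling Problem]
Fix a positive integer $k$. Given a set of $k$ polyominoes, decide whether the plane can be tiled by translates of them.
\end{Problem}

The problem is decidable for $k=1$ \cite{wl84,bn91}. Ollinger proved it undecidable for $k=11$ and conjectured the same for $k=8,9,10$. Yang settled the cases $k=10$ and $k=9$ \cite{y10,y9}, and Yang and Zhang settled the last one.

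\begin{Theorem}[\cite{yz8}]\label{thm_yz}
The $k$-polyomino tiling problem is undecidable for $k=8$.
\end{Theorem}

The number was later lowered to $7$ by Yang and Zhang \cite{yz7}, to $5$ by Kim \cite{kim5}, and to $4$ by Stade \cite[Theorem 3 and Table 1]{stade}. Three tiles suffice if one of them may be disconnected \cite{tromino}. In this paper we give a short, self-contained proof of the following statement, which contains Theorem \ref{thm_yz}. The bound $4$ is Stade's, and our contribution is the proof.

\begin{Theorem}\label{thm_main}
For every fixed $k\geq 4$, and in particular for $k=8$, the $k$-polyomino tiling problem is undecidable, even for simply connected polyominoes.
\end{Theorem}

The proofs in \cite{o09,yz8,kim5} store all the Wang tiles in one polyomino, select one of them with a second polyomino, and carry its colors to the neighbors along wires. Stade first forces sticks into a weave pattern by eleven matching rules. He then simulates an intermediate tiling problem by passing the rows through a cycle of states, and finally converts the matching rules into shapes. Our proof has no selector, no wires and no intermediate problem. Long bricks rest directly on one another, and the only thing prescribed is the set of displacements allowed between a brick and a brick resting on it. The displacements around a cycle of four bricks add up to zero, and this one equation, read in base $5$, produces the Wang tiling. We never have to classify the tilings, since we only follow the bricks upward from one of them.

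Several ingredients come from earlier work. The closest is Stade's \cite{stade}, whose tiling schematics are also rows of bars separated by gaps of variable length, with restricted offsets between consecutive rows. Kim \cite{kim2} encodes symbols by the displacements of bars in $\mathbb{Z}^3$. He observes that restricting the relative displacements of neighboring copies of one bar gives a trivial problem, and therefore constrains three bars at a time. We instead keep constraints on pairs and use two kinds of bars. A small tile that fills unused dents appears as the tooth of \cite{o09}, as the staple of \cite{dl3,stade}, and in the keys and locks of \cite{kim5}, whose names we borrow. Using numbers whose short sums are all distinct is the familiar device of Sidon sets.

Section \ref{sec_main} contains the proof of Theorem \ref{thm_main}, and Section \ref{sec_con} contains some closing remarks.

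\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $W$ be a set of $n\geq 1$ Wang tiles. We construct four polyominoes, a tooth, a filler and two bricks, which tile the plane if and only if $W$ does.

We identify a polyomino with its set of cells in $\mathbb{Z}^2$ and use only integer translations. This loses nothing. Given a tiling by real translations, choose a translate of $\mathbb{Z}^2$ that avoids the boundaries of the countably many cells of the tiles. Its points inside any tile form a translate of the set of cells of that tile, so we obtain a tiling of $\mathbb{Z}^2$.

\medskip
\noindent\textbf{The codes.}
Put $M=5^{4n}$. Distribute the numbers $5,5^2,\dots,5^{4n}$ among the Wang tiles, four to each tile, and call them \textit{codes}. Two of the codes of each tile are declared to have \textit{type} $A$, and the other two type $B$. An ordered pair $(u,v)$ of codes is
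\begin{itemize}
\item \textit{horizontal} if $u$ and $v$ have different types, and the east color of the tile of $u$ is the west color of the tile of $v$;
\item \textit{vertical} if $u$ and $v$ have the same type, $u\neq v$, and the north color of the tile of $u$ is the south color of the tile of $v$.
\end{itemize}
Let $D_1$ (respectively $D_2$) be the set of differences $v-u$ over all horizontal pairs with $u$ of type $A$ (respectively $B$). Define $D_3$ (respectively $D_4$) in the same way from the vertical pairs. All these differences are smaller than $M$ in absolute value.

\medskip
\noindent\textbf{The four polyominoes.}
The \textit{tooth} is the pentomino
$$U=\{(0,0),(1,0),(2,0),(0,1),(2,1)\}.$$
We call the cell $(1,1)$ its \textit{notch}. Removing $U$ from the square $\{0,1,2\}^2$ leaves the top row and the center cell (Figure \ref{fig_small}).

A \textit{block} is a horizontal row of nine $3\times 3$ squares, numbered $0,\dots,8$ from the left. To make a \textit{dent at $s$} is to remove the copy of $U$ from square $s$. To add a \textit{bump at $s$} is to attach the copy of $U$ that belongs to the $3\times 3$ square directly above square $s$. The \textit{filler} is a block with a bump at $0$ and no dent.

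\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.27]
\draw [fill=orange!60] (0,0)--(3,0)--(3,2)--(2,2)--(2,1)--(1,1)--(1,2)--(0,2)--cycle;
\draw [fill=gray!20] (0,2)--(1,2)--(1,1)--(2,1)--(2,2)--(3,2)--(3,3)--(0,3)--cycle;
\draw [fill=orange!60] (7,0)--(10,0)--(10,2)--(9,2)--(9,1)--(8,1)--(8,2)--(7,2)--cycle;
\draw [fill=lime] (14,0)--(41,0)--(41,3)--(17,3)--(17,5)--(16,5)--(16,4)--(15,4)--(15,5)--(14,5)--cycle;
\draw [dotted] (14,3)--(17,3);
\foreach \s in {1,...,8} { \draw [dotted] (14+3*\s,0)--(14+3*\s,3); }
\foreach \s in {0,...,8} { \node at (15.5+3*\s,1.5) {\small $\s$}; }
\end{tikzpicture}
\end{center}
\caption{A $3\times 3$ square cut in two, the tooth, and the filler.}\label{fig_small}
\end{figure}

Each of the two \textit{bricks}, called types $A$ and $B$, is a horizontal row of $5M$ blocks, numbered $0,\dots,5M-1$ from the left. Every block of a brick has a dent at $0$. For $h\in\{1,2,3,4\}$, a block carries \textit{lock $h$} if it has a second dent at $h$, and it carries \textit{key $h$} if it has bumps at $0$ and $h$ (Figure \ref{fig_lock}). The table lists all the keys and locks, and there are no other bumps or dents.
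\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
 & brick $A$ & brick $B$\\ \hline
right key, on block $4M$ & key $1$ & key $2$\\
left key, on block $M$ & key $3$ & key $4$\\
locks in the blocks $M-d$ & lock $2$, for $d\in D_2$ & lock $1$, for $d\in D_1$\\
locks in the blocks $4M-d$ & lock $3$, for $d\in D_3$ & lock $4$, for $d\in D_4$
\end{tabular}
\end{center}
Since $|d|<M$, all these blocks exist and no block carries two locks. In each of the four polyominoes, every column is an interval and some row meets all the columns. Hence they are simply connected. They are clearly computable from $W$.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.27]
\draw [fill=gray!20] (0,9)--(1,9)--(1,8)--(2,8)--(2,9)--(3,9)--(3,7)--(6,7)--(6,9)--(7,9)--(7,8)--(8,8)--(8,9)--(9,9)--(9,7)--(27,7)--(27,10)--(0,10)--cycle;
\draw [fill=gray!20] (0,2)--(1,2)--(1,1)--(2,1)--(2,2)--(3,2)--(3,0)--(27,0)--(27,3)--(9,3)--(9,5)--(8,5)--(8,4)--(7,4)--(7,5)--(6,5)--(6,3)--(3,3)--(3,5)--(2,5)--(2,4)--(1,4)--(1,5)--(0,5)--cycle;
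\foreach \s in {1,...,8} { \draw [dotted] (3*\s,0)--(3*\s,3); \draw [dotted] (3*\s,7)--(3*\s,10); }
\draw [dotted] (0,3)--(9,3);
\node [right] at (28,8.5) {lock $2$};
\node [right] at (28,1.5) {key $2$};
\end{tikzpicture}
\end{center}
\caption{A block of a brick with lock $2$, and a block of a brick with key $2$.}\label{fig_lock}
\end{figure}

The \textit{position} of a brick is the lower left corner of its row of blocks. We measure it in blocks, that is, in units of $27$ cells horizontally and $3$ cells vertically. A key \textit{fits} a brick $Y$ if its block lies exactly below a block of $Y$ carrying the lock with the same number. Since $4M-(M-d)=3M+d$ and $M-(4M-d)=-3M+d$, the table says the following about two placed bricks $X$ and $Y$.
\begin{itemize}
\item[(R)] The right key of $X$ fits $Y$ if and only if the position of $Y$ minus that of $X$ is $(3M+v-u,\,1)$ for some horizontal pair $(u,v)$ in which $u$ has the type of $X$ and $v$ has the type of $Y$.
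\item[(L)] The left key of $X$ fits $Y$ if and only if the position of $Y$ minus that of $X$ is $(-3M+v-u,\,1)$ for some vertical pair $(u,v)$ in which $u$ has the type of $X$ and $v$ has the type of $Y$.
\end{itemize}

\medskip
\noindent\textbf{From a Wang tiling to a polyomino tiling.}
Suppose that $W$ tiles the plane. Choose a code $u_{i,j}$ of the Wang tile at $(i,j)$ as follows. Take type $A$ for even $i$ and type $B$ for odd $i$, and take the smaller or the larger code of that type according as $j$ is even or odd. Then $(u_{i,j},u_{i+1,j})$ is horizontal and $(u_{i,j},u_{i,j+1})$ is vertical. Place a brick $X_{i,j}$ of the type of $u_{i,j}$ at the position
$$\bigl(3M(i-j)+u_{i,j},\; i+j\bigr),$$
as in Figure \ref{fig_pattern}. By (R) and (L), its right key fits $X_{i+1,j}$ and its left key fits $X_{i,j+1}$.

Write $c=3M(i-j)$. As $0<u_{i,j}\leq M$, the horizontal extent of $X_{i,j}$ lies in $[c,c+6M]$ and contains $[c+M,c+5M]$. The next brick in the same row is $X_{i+1,j-1}$, for which $c$ is replaced by $c+6M$. So the two do not overlap, and the gap between them lies in $[c+5M,c+7M]$. In the row above, $X_{i+1,j}$ extends over $[c+4M,c+8M]$, and hence over the whole gap.

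Fill every gap with fillers. Each filler lies exactly below a block of a brick, so its bump enters the dent at $0$ of that block. Now every cell outside the dents is covered once, and all bumps lie in dents, no two in the same one. Putting a tooth into each empty dent completes a tiling.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[x=0.75cm,y=0.7cm]
\clip (-4.5,-0.1) rectangle (10.5,3.2);
\fill [lime] (-4.5,0) rectangle (10.5,3);
\foreach \x/\r in {0.3/0,-2.4/1,9.2/1,-5.8/2,6.4/2}
{ \draw [fill=gray!20] (\x,\r) rectangle (\x+5,\r+1); }
\foreach \x/\r in {-5.3/0,6.8/0,-8.6/1,3.9/1,0.5/2}
{ \draw [fill=orange!60] (\x,\r) rectangle (\x+5,\r+1); }
\foreach \x/\r in {0.3/0,-2.4/1,9.2/1,-5.8/2,6.4/2,-5.3/0,6.8/0,-8.6/1,3.9/1,0.5/2}
{ \fill (\x+1,\r+1) circle (2pt); \fill (\x+4,\r+1) circle (2pt); }
\node at (-2.8,0.5) {$X_{-1,1}$};
\node at (2.8,0.5) {$X_{0,0}$};
\node at (9.3,0.5) {$X_{1,-1}$};
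\node at (0.1,1.5) {$X_{0,1}$};
\node at (6.4,1.5) {$X_{1,0}$};
\node at (-3.3,2.5) {$X_{0,2}$};
\node at (3,2.5) {$X_{1,1}$};
\node at (8.9,2.5) {$X_{2,0}$};
\end{tikzpicture}
\end{center}
\caption{The wall, not to scale. Bricks $A$ are gray, bricks $B$ are orange, runs of fillers are green, and the dots are keys.}\label{fig_pattern}
\end{figure}

\noindent\textbf{From a polyomino tiling to a Wang tiling.}
Now take any tiling of the plane by the four polyominoes. We recover a Wang tiling in five steps.

\begin{itemize}
\item \textit{Every tooth and every bump exactly fills a dent of a brick.} Call a cell of a tile a \textit{tip} if its left, right and lower neighbors all lie outside that tile. Every cell of $U$, of an undented square, or of the top row of a square has a left, right or lower neighbor in that same set. So the only tips are the centers of the dented squares. Now consider a tooth or a bump. Its notch does not belong to its tile, but the left, right and lower neighbors of the notch do. The notch is therefore a tip of the tile that covers it. So it is the center of a dented square, which proves the claim. Since every tile is a tooth or has a bump, the tiling contains a brick.

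\item \textit{Every key fits a brick.} Consider a key $h$. Its left bump fills a dent in some square $s\leq 4$ of a block of a brick. Its right bump then lies in square $s+h\leq 8$ of the same block, so this square is dented too. A block has at most two dents, one of which is at $0$. Hence $s=0$ and the block carries lock $h$. We write $R(X)$ and $L(X)$ for the bricks that the right and left keys of a brick $X$ fit.

\item \textit{We have $L(R(X))=R(L(X))$.} By (R) and (L), both bricks lie two rows above $X$, and each is displaced horizontally from $X$ by less than $2M$. Their positions thus differ by less than $4M$, while their length is $5M$. So the top rows of their blocks share a cell, and they are the same tile.

\item \textit{The codes agree at each corner.} For every brick $X$, draw arrows $X\to R(X)$ and $X\to L(X)$. For each arrow choose a pair $(u,v)$ as in (R) or (L), and write $u$ at its tail and $v$ at its head. By the previous step, $X$ is the bottom corner of a square of arrows. Name its eight codes as follows.
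\begin{center}
\begin{tikzpicture}[x=2.6cm,y=1.4cm]
\node (X) at (0,0) {$X$};
\node (R) at (1,1) {$R(X)$};
\node (L) at (-1,1) {$L(X)$};
\node (Z) at (0,2) {$L(R(X))$};
\draw [->] (X)-- node[pos=0.15,below right] {$p$} node[pos=0.8,below right] {$q$} (R);
\draw [->] (X)-- node[pos=0.15,below left] {$p'$} node[pos=0.8,below left] {$r$} (L);
\draw [->] (R)-- node[pos=0.15,above right] {$q'$} node[pos=0.8,above right] {$t$} (Z);
\draw [->] (L)-- node[pos=0.15,above left] {$r'$} node[pos=0.8,above left] {$t'$} (Z);
\end{tikzpicture}
\end{center}
The two routes from bottom to top give the same displacement, so $(q-p)+(t-q')=(r-p')+(t'-r')$, that is,
$$p'+r'+q+t=p+r+q'+t'.$$
Adding four powers of $5$ causes no carry in base $5$, so the two sides consist of the same codes with the same multiplicities. The codes $p,p',r,r'$ have the type of $X$, and $q,q',t,t'$ have the other type. Hence $\{p',r'\}=\{p,r\}$ and $\{q,t\}=\{q',t'\}$ as multisets. The pairs $(p',r)$ and $(q',t)$ are vertical, so $p'\neq r$ and $q'\neq t$. It follows that
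$$p=p',\qquad q=q',\qquad r=r',\qquad t=t'.$$

\item \textit{$W$ tiles the plane.} Fix a brick $X$ and put $X_{i,j}=R^i(L^j(X))$ for $i,j\geq 0$. Since $R$ and $L$ commute, there are arrows from $X_{i,j}$ to $X_{i+1,j}$ and to $X_{i,j+1}$. For $i,j\geq 1$, four arrows of this grid meet at $X_{i,j}$, and any two consecutive ones form a corner of a square. So all four write the same code $u_{i,j}$ there. Then $(u_{i,j},u_{i+1,j})$ is horizontal and $(u_{i,j},u_{i,j+1})$ is vertical, which means that the Wang tiles of these codes tile a quadrant. In particular $W$ tiles every square $\{-m,\dots,m\}^2$. These tilings form an infinite, finitely branching tree under restriction, and K\H{o}nig's lemma gives a tiling of the plane.
\end{itemize}

Thus the four polyominoes tile the plane if and only if $W$ does, and Theorem \ref{thm_berger} gives the case $k=4$. For $k>4$, add the $k-4$ simply connected polyominoes formed by $2,3,\dots,k-3$ teeth placed side by side. They can be cut back into teeth, so they do not affect whether a tiling exists. We obtain a set of exactly $k$ polyominoes that tiles the plane if and only if $W$ does.
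\end{proof}

\section{Conclusion}\label{sec_con}

We have proved Ollinger's conjecture with a fixed tooth of $5$ cells, a fixed filler of $86$ cells, and two bricks that depend on the Wang tiles. The geometry serves only to make each brick support two others at prescribed displacements, and the rest is the uniqueness of expansions in base $5$. The bricks are exponentially long in the number of Wang tiles, which does not matter for undecidability. As far as we know, the $k$-polyomino tiling problem for connected polyominoes remains open for $k=2$ and $k=3$.

\end{document}
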